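\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bo}{\ensuremath{\mathrm{box}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Boxicity and Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
Esperet proved that graphs of Euler genus $g$ have boxicity
$O(\sqrt{g}\log g)$, and Scott and Wood improved this to the optimal
$O(\sqrt{g\log g})$. Both proofs begin with a structure theorem for
embedded graphs. In this note we give a short proof of the optimal
bound whose only external ingredient is the bound on the number of
edges given by Euler's formula. It also lowers the leading constant
from 12 to 5.
\end{abstract}
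\maketitle

\section{Introduction}

A \emph{box} in $\mathbb{R}^t$ is a product of $t$ closed intervals. A
graph $G$ is \emph{represented} by boxes, one for each vertex, if
adjacent vertices have intersecting boxes and non-adjacent vertices
have disjoint ones. Following Roberts~\cite{Rob69}, the least $t\ge 1$
for which this is possible in $\mathbb{R}^t$ is called the
\emph{boxicity} of $G$ and is written $\bo(G)$. Throughout, graphs are
finite and simple, and logarithms are natural.

\smallskip

Planar graphs have boxicity at most 3 by a theorem of
Thomassen~\cite{Tho86}. For graphs embedded in a surface of Euler genus
$g$, Esperet and Joret~\cite{EJ13} obtained the bound $5g+3$.
Esperet~\cite{Esp16} reduced it to $O(\sqrt g\log g)$, and showed that
some of these graphs have boxicity $\Omega(\sqrt{g\log g})$. Scott and
Wood~\cite{SW20} closed the gap with the upper bound
$(12+o(1))\sqrt{g\log g}$.

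\smallskip

The last two upper bounds start by deleting $O(g)$ vertices so that
what remains has bounded boxicity. In~\cite{Esp16} this is done with a
theorem of Kawarabayashi and Thomassen~\cite{KT12} on acyclic
7-colorings. In~\cite{SW20} it is done with a theorem
from~\cite{Esp17}, which combines the cutting technique of~\cite{KT12}
with Thomassen's representations of planar graphs. The deleted vertices
must then be put back. For this, both proofs sort the other vertices by
their neighborhoods in the deleted set and apply a bound of Adiga,
Chandran and Mathew~\cite{ACM14} for degenerate graphs. Scott and Wood
also need 3-suitable families of permutations and a further
probabilistic argument.

\smallskip

We prove the bound $(5+o(1))\sqrt{g\log g}$ without any of these
results. We remove vertices of degree at most 6 for as long as
possible, which leaves a core with at most $6g$ vertices. Random vertex
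orders take care of the non-edges inside the core. A greedy coloring
with $O(\sqrt g)$ colors takes care of all the other non-edges at once,
including those with one end in the core.

\smallskip

The tools have known origins. Section~\ref{sec:edges} is due to
Chandran, Francis and Sivadasan~\cite{CFS10}, up to presentation, and
we reprove it in full. The use of two opposite orders for each color
class comes from the bound of Esperet and Wiechert~\cite{EW18} in terms
of weak 2-colorings. The count in Lemma~\ref{lem:col} is a variant of an
argument of Ne\v set\v ril and Ossona de Mendez~\cite{NO03}, also used
in~\cite{EW18}. Our contribution is to impose the coloring condition
only around the vertices outside the core, and to observe that Euler's
formula then gives few enough colors to replace the structure theorems.

\section{Vertex orders and the number of edges}\label{sec:edges}

Let $N[v]$ be the set consisting of $v$ and its neighbors. An
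\emph{order} of a graph is a linear order of its vertices. It
\emph{separates} a non-edge $uv$ if it puts $u$ before every vertex of
$N[v]$, or $v$ before every vertex of $N[u]$.

\begin{lem}\label{lem:ord}
If $G$ has $t\ge 1$ orders such that every non-edge is separated by one
of them, then $\bo(G)\le t$.
\end{lem}

\begin{proof}
Given an order, let $\sigma(v)$ be the position of $v$, and assign to
$v$ the interval $[\min_{w\in N[v]}\sigma(w),\,\sigma(v)]$. If $uv$ is
an edge with $\sigma(u)<\sigma(v)$, the intervals of $u$ and $v$ both
contain $\sigma(u)$. If $u$ comes before every vertex of $N[v]$, the
interval of $u$ ends before that of $v$ begins. So $G$ is represented
by taking, for each vertex, the product of its $t$ intervals.
\end{proof}

\begin{lem}\label{lem:rand}
Let $d,h\ge 0$ be real numbers, and let $G$ be a graph on $n\ge 2$
vertices, at most $h$ of which have degree more than $d$. Then all the
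non-edges of $G$ can be separated using at most $h+(d+2)\log n+1$
orders.
\end{lem}

\begin{proof}
For each vertex $u$ of degree more than $d$, take an order starting
with $u$. It separates every non-edge containing $u$.

Now let $uv$ be a non-edge whose ends have degree at most $d$. A
uniformly random order puts $u$ first in $\{u\}\cup N[v]$ with
probability at least $1/(d+2)$, and the same holds with $u$ and $v$
exchanged. These two events are disjoint. Hence
$t=\lceil (d+2)\log n\rceil$ independent random orders all fail to
separate $uv$ with probability at most $e^{-2t/(d+2)}\le n^{-2}$. There
are fewer than $n^2$ non-edges, so some choice of the $t$ orders
separates every such $uv$.
\end{proof}

The two lemmas already give the bound $O(\sqrt{m\log m})$ for graphs
with $m$ edges, which appears in~\cite{CFS10} and~\cite{Esp16}. We will
not need it later.

\begin{thm}\label{th:edges}
A graph $G$ with $n$ vertices and $m\ge 1$ edges satisfies
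$\bo(G)\le 7\sqrt{m\log n}$.
\end{thm}

\begin{proof}
Isolated vertices can be represented by distant points, so we may
assume that there are none. Then $2\le n\le 2m$, and so $\log n\le m$.
With $d=\sqrt{2m/\log n}$ and $h=2m/d$, Lemmas~\ref{lem:ord}
and~\ref{lem:rand} give
$\bo(G)\le 2\sqrt{2m\log n}+2\log n+1\le 7\sqrt{m\log n}$.
\end{proof}

\section{Boxicity and greedy coloring of graphs on surfaces}\label{sec:surfaces}

The sphere with $a$ handles and $b$ cross-caps has \emph{Euler genus}
$2a+b$. By Euler's formula, a graph on $n\ge 3$ vertices embedded in a
surface of Euler genus $g$ has at most $3n-6+3g$ edges
(see~\cite{MoTh}). Thus every graph $F$ embedded in this surface
satisfies
\begin{equation}\label{eq:euler}
|E(F)|\le 3|V(F)|+3g.
\end{equation}
This is the only property of the surface that we use.

\begin{lem}\label{lem:col}
Let $G=(V,E)$ be embedded in a surface of Euler genus $g$. Let $<$ be
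an order of $G$, and let $X$ be an initial segment of it such that each
vertex outside $X$ has at most 6 smaller neighbors. Then $V$ can be
colored with at most $205+\sqrt{90g}$ colors so that the following
holds.
\begin{itemize}
\item[$(\star)$] If $v\notin X$ and $x<v$ is a neighbor of $v$, then
$x$ is the only vertex of its color in $N[v]$.
\end{itemize}
\end{lem}

\begin{proof}
For $v\notin X$, let $B(v)$ be the set of smaller neighbors of $v$, and
for $v\in X$ let $B(v)=\emptyset$. Let $H$ be the graph on $V$ in which
distinct vertices $x,y$ are joined whenever $x\in B(v)$ and $y\in N[v]$
for some $v$. Any proper coloring of $H$ satisfies $(\star)$.

We count the edges of $H$ inside a non-empty set $W\subseteq V$. Let
$xy$ be such an edge, with $x\in B(v)$ and $y\in N[v]$. Note that
$v\notin X$. If $y=v$, then $x\in B(y)$. If $y>v$, then $y\notin X$, so
$v\in B(y)$ and $x\in B(v)$. For a given $y$, these two cases allow at
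most $6+36$ choices of $x$, so they account for at most $42|W|$ edges.

In the remaining case $y<v$, the pair $\{x,y\}$ lies in $B(v)$. Choose
an inclusion-minimal set $Z\subseteq V\setminus W$ such that every pair
of vertices of $W$ that lies in some $B(v)$ does so for some
$v\in W\cup Z$. By minimality, for each $z\in Z$ there is a pair of
vertices of $W$ that lies in $B(z)$ and in no $B(v)$ with
$v\in (W\cup Z)\setminus\{z\}$. These pairs, one for each $z$, are
distinct, so they are the edges of a simple graph $F$ on $W$. Routing
each of them through its vertex $z$ shows that $G$ contains a
subdivision of $F$. So $F$ embeds in the surface, and $|Z|\le 3|W|+3g$
by~\eqref{eq:euler}. This case therefore accounts for at most
$\binom{6}{2}(|W|+|Z|)\le 60|W|+45g$ edges.

Altogether $H[W]$ has at most $102|W|+45g$ edges, so its minimum degree
$\delta$ satisfies $(\delta-204)|W|\le 90g$. Since $|W|>\delta$, this
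gives $\delta\le 204+\sqrt{90g}$. As this holds for every $W$, the
graph $H$ can be colored greedily with at most $205+\sqrt{90g}$ colors.
\end{proof}

We can now prove the bound announced in the introduction.

\begin{thm}\label{th:surf}
If $G$ is embedded in a surface of Euler genus $g\ge 1$, then
$$\bo(G)\le 5\sqrt{g\log(6g)}+35\sqrt g+411.$$
In particular, for $g\ge2$ the boxicity of $G$ is $O(\sqrt{g\log g})$,
and hence $O(\sqrt g\log g)$.
\end{thm}

\begin{proof}
Let $G=(V,E)$. Repeatedly remove a vertex with at most 6 neighbors
among the remaining vertices, and let $X$ be the set left when this is
no longer possible. Let $<$ be an order that lists $X$ first, and then
the removed vertices from the last removed to the first removed. Each
vertex outside $X$ has at most 6 smaller neighbors, so we can color $V$
as in Lemma~\ref{lem:col}. We construct orders that separate all the
non-edges of $G$.

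\medskip

We begin with the non-edges not contained in $X$. For each color class
$S$, take two orders that put $S$ before $V\setminus S$: the first
lists $S$ increasingly, and the second lists $S$ decreasingly. This
makes at most $410+2\sqrt{90g}$ orders.

Let $uv$ be a non-edge not contained in $X$, with $u<v$, so that
$v\notin X$. Let $S$ be the color class of $u$. If no vertex of
$S\cap N[v]$ is smaller than $u$, then the first order of $S$ puts $u$
before all of $N[v]$. Otherwise some $x\in S\cap N[v]$ satisfies
$x<u<v$. Then $S\cap N[v]=\{x\}$ by $(\star)$, and the second order of
$S$ puts $u$ before all of $N[v]$.

\medskip

It remains to separate the non-edges inside $X$, and we may assume that
$X\ne\emptyset$. Write $\deg_X$ for the degree in $G[X]$.
By~\eqref{eq:euler},
$$\sum_{x\in X}(\deg_X(x)-6)\le 6g,$$
and every term of the sum is at least 1. Hence $8\le |X|\le 6g$, and
for any $s>0$ at most $6g/s$ vertices of $G[X]$ have degree more than
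$s+6$. Set $\ell=\log(6g)$ and $s=\sqrt{6g/\ell}$. By
Lemma~\ref{lem:rand}, the non-edges of $G[X]$ can be separated using at
most
$$6g/s+(s+8)\ell+1=2\sqrt{6g\ell}+8\ell+1$$
orders of $G[X]$. Appending $V\setminus X$ at the end of each of them
gives orders of $G$ that separate the same non-edges in $G$.

\medskip

Lemma~\ref{lem:ord} now yields
$\bo(G)\le 2\sqrt{6g\ell}+8\ell+2\sqrt{90g}+411$. The stated bound
follows from $2\sqrt6<5$, $2\sqrt{90}<19$ and
$\ell=\log 6+2\log\sqrt g\le 2\sqrt g$.
\end{proof}

The order of magnitude in Theorem~\ref{th:surf} cannot be improved, by
the lower bound of~\cite{Esp16}, which derives from the work of
Erd\H os, Kierstead and Trotter~\cite{EKT91} on random posets.

\begin{remark}
The core has to be exempted from $(\star)$. If $(\star)$ held at every
vertex $v$, the coloring would be proper and no cycle would be
2-colored, as one sees at the largest vertex of the cycle. Alon, Mohar
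and Sanders~\cite{AMS96} showed that such colorings can require
$g^{4/7-o(1)}$ colors.
\end{remark}

\bigskip

As in~\cite{Esp16}, the bound carries over to the \emph{adjacency
poset} of $G$, defined by Felsner and Trotter~\cite{FT00}. This poset
has two elements $v^-,v^+$ for each vertex $v$, and its only strict
relations are $u^-<v^+$ for adjacent $u$ and $v$. Its \emph{dimension},
the least number of linear extensions that intersect in it, is at most
$2\,\bo(G)+\chi(G)+4$ by~\cite{EJ13}. Heawood's bound on the chromatic
number gives $\chi(G)=O(\sqrt g)$, so Theorem~\ref{th:surf} has the
following consequence.

\begin{cor}
As $g\to\infty$, adjacency posets of graphs of Euler genus at most $g$
have dimension at most $(10+o(1))\sqrt{g\log g}$.
\end{cor}

\end{document}
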